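\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Var}{\operatorname{Var}}

\title{Sharp Clique Estimates for Diameter Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\geq2$ and $2\leq k\leq d+1$, and let $\Delta_{d,k}(n)$ be the largest
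number of $k$-cliques in the diameter graph of $n$ points of $\R^d$. We prove
that $\Delta_{d,k}(n)$ has order $n^k$ for $k\leq d/2$, order $n^{d-k}$ for
$d/2<k<2d/3$, and order $n^{d-k+1}$ for $k>2d/3$, and that it is
$n^{d-k+o(1)}$ for $k=2d/3$. This proves a conjecture of Frankl--Kupavskii,
and lowers the conjectured exponent by one in the range $(d+1)/2<k\leq2d/3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^d$ be a finite set of diameter $1$. Its \emph{diameter graph}
joins two points when their distance is $1$, so a $k$-clique is the vertex set
of a regular simplex with unit edges. Define
\[
 \Delta_{d,k}(n):=\max_{|P|\leq n}
 \#\{k\text{-cliques in the diameter graph of }P\}.
\]
For $n\geq d+1$, the following values are known exactly:
\begin{equation}\label{eq:classical}
 \Delta_{2,2}(n)=n,\qquad \Delta_{3,2}(n)=2n-2,\qquad
 \Delta_{d,d}(n)=n,\qquad \Delta_{d,d+1}(n)=1.
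\end{equation}
The first is due to Hopf--Pannwitz \cite{HP}. The second is V\'azsonyi's
conjecture, proved in \cite{Gr,He,St}. The third is Schur's conjecture, proved
by Kupavskii--Polyanskii \cite{KP}, and the fourth is due to
Schur--Perles--Martini--Kupitz \cite{SPMK}. We determine the growth exponent
for every $d$ and $k$.

\begin{theorem}\label{thm:main}
Let $d\geq2$, $2\leq k\leq d+1$, and $n\geq k$. Then
\begin{equation}\label{eq:main}
 \Delta_{d,k}(n)\asymp_d
 \begin{cases}
  n^k,& k\leq d/2,\\
  n^{d-k},& d/2<k<2d/3,\\
  n^{d-k+1},& k>2d/3.
 \end{cases}
\end{equation}
If $k=2d/3$, then for every $\eps>0$,
\begin{equation}\label{eq:critical}
 n^{d-k}\lesssim_d\Delta_{d,k}(n)\lesssim_{d,\eps}n^{d-k+\eps}.
\end{equation}
\end{theorem}

We do not know whether the factor $n^\eps$ in \eqref{eq:critical} can be
removed when $d\geq6$. From now on we write
\[
 \nu:=d-k+1
\]
for the codimension of the affine hull of a $k$-clique.

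\begin{remark}[Sharpness of the exponents]\label{rem:sharpness}
Let $t=\min\{k,d-k\}\geq1$. Choose $t$ coordinate planes and $k-t$ coordinate
axes, all mutually orthogonal; this uses $k+t\leq d$ coordinates. On the sphere
of radius $1/\sqrt2$ about the origin, take $m$ points in the positive quadrant
of each plane and one point on each axis. All inner products are nonnegative,
so the diameter is $1$, and points from different planes or axes are at
distance $1$. This Lenz configuration has at least $m^t$ cliques of size $k$.
Hence
\[
 \Delta_{d,k}(n)\gtrsim_d n^{\min\{k,d-k\}}.
\]

Now let $2d/3<k\leq d$, so that $\nu\geq1$ and $f:=k-2\nu+1\geq0$. Write
$\R^{d-1}=(\R^3)^{\nu-1}\oplus\R^f$. For odd $m\geq3$, a regular $m$-gon of
diameter $1$ has $m$ diameters and circumradius $r\leq1/\sqrt3$. Place one such
polygon in each copy of $\R^3$, horizontally, with center $(0,0,h)$, where
$h=(1/2-r^2)^{1/2}$. Add the $f$ coordinate vectors of $\R^f$, scaled by
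$1/\sqrt2$. All these points have norm $1/\sqrt2$, and they lie in the affine
hyperplane on which $h^{-1}$ times the sum of the heights, plus $\sqrt2$ times
the sum of the last $f$ coordinates, equals $1$. Thus they lie on a sphere of
radius less than $1$ in a $(d-2)$-flat. In $\R^d$ there is therefore a circle
at unit distance from all of them. Add $m$ points on a short arc of this
circle. A diameter from each polygon, the $f$ single points, and a point of the
arc form a $k$-clique. Hence
\[
 \Delta_{d,k}(n)\gtrsim_d n^{d-k+1}\qquad(k>2d/3),
\]
the case $k=d+1$ being trivial.
\end{remark}

\begin{corollary}[The Frankl--Kupavskii conjecture]\label{cor:FK}
For $2\leq k\leq d$,
\[
 \Delta_{d,k}(n)\lesssim_d\min\{n^k,n^{d-k+1}\}.
\]
If $d$ is odd and $k=(d+1)/2$, then $\Delta_{d,k}(n)\lesssim_d n^{k-1}$.
\end{corollary}

This is Conjecture~2 of \cite{FK}. It is remarked there that these bounds would
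be sharp. Theorem~\ref{thm:main} confirms that remark outside the range
$(d+1)/2<k\leq2d/3$. Inside this range, which begins with $(d,k)=(6,4)$, the
true exponent is smaller by one.

The best earlier estimate for general $d$ and $k$ known to us is
\[
 \Delta_{d,k}(n)\lesssim_{d,\eps}n^{d/2+\eps},
\]
due to Frankl--Kupavskii \cite[Theorem~2]{FK}. Their proof develops the cutting
method of Agarwal--Sharir \cite{AS}. They also obtained
$\Delta_{5,3}(n)\asymp n^2$, which was the first open case of their conjecture.

For $k=2$ and $d\geq4$, Erd\H{o}s \cite{Er} found the asymptotics and
Swanepoel \cite{Sw} the exact value for large $n$. Kupavskii \cite{Ku} treated
cliques in dimension four. The proof of Schur's conjecture in \cite{KP} uses a
reduction of Mori\'c--Pach \cite{MP} to the statement that two $d$-cliques
share $d-2$ vertices. For regular simplices without a diameter condition, see
the recent papers \cite{CDL,CL}. Our argument uses none of these results, and
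it does not recover the exact constants in \eqref{eq:classical}.

\medskip
\noindent\textbf{Local formulation.}
Fix $P$ of diameter $1$ with $|P|\leq n$. A \emph{clique} will mean an ordered
tuple $x=(x_1,\ldots,x_k)\in P^k$ with $|x_i-x_j|=1$ for $i\neq j$. A family
$\cF$ of cliques is \emph{$\eta$-local} if
\[
 |x_i-y_i|\leq\eta\qquad(x,y\in\cF,\ i\in[k]),
\]
where $[k]=\{1,\ldots,k\}$. Cutting $P$ into pieces of diameter at most $\eta$
divides the cliques into $O_{d,\eta}(1)$ such families. The upper bounds in
Theorem~\ref{thm:main} therefore reduce to the following statement.

\begin{proposition}[Local clique estimate]\label{prop:local}
Let $\cF$ be $\eta$-local, where $\eta$ is sufficiently small in terms of $d$
and, in part \textup{(c)}, of $\eps>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item In all cases, $|\cF|\lesssim_{d,\eta}n^\nu$.
\item If $k\leq2\nu-3$ or $k=\nu=2$, then $|\cF|\lesssim_{d,\eta}n^{\nu-1}$.
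\item If $k=2\nu-2$, then $|\cF|\lesssim_{d,\eta}n^{\nu-1+\eps}$.
\end{enumerate}
\end{proposition}

\noindent\textbf{Strategy and new ingredients.}
Our argument resembles the rank-sensitive count that Han--Yang
\cite[Section~6]{HY} used for discrete spherical averages. They sort
fixed-distance configurations by rank, choose the entries in a set of basis
positions freely, and show that the other entries have few choices. The
underlying geometric fact is that the common centers of a simplex vary only in
the normal space of its affine hull.

Affine rank is of no use here, since all
cliques are congruent, and no lattice-point estimate is available. Instead, a
basis will be a minimal set of positions that determines the clique within a
suitably regular family. The diameter condition forces each vertex to move
almost in the normal space, even when other vertices move with it. It also
forces the basis vertices to move in almost orthogonal directions. Hence the
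rank is at most $\nu$, which gives part~(a).

To save a further factor of $n$, we classify the families of rank exactly
$\nu$. Their normal directions are indexed by the edges of a forest of stars on
the positions. A second-order computation then shows that two vertices cannot
both bend towards the centroid of the clique independently of each other. This
excludes full rank when $k<2d/3$. When $k=2d/3$, a single forest survives, and
we count the corresponding families by an entropy argument.

Several tools are borrowed. Regularization of intersection patterns goes back
to F\"uredi \cite{Fu}. Nearly straight triples in large sets come from
Erd\H{o}s--F\"uredi \cite{EF}; compare their role in the double-normal problem
\cite{PS}. Our first-order inequality is the monotonicity familiar from optimal
transport, and the second-order one is similar in spirit to the curvature
condition of \cite{MTW}. The entropy formula is due to Guo--Shamai--Verd\'u
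\cite{GSV}.

\medskip
\noindent\textbf{Proof structure.}
Proposition~\ref{prop:local} follows from four results.
\begin{enumerate}[label=\textup{\Alph*.},leftmargin=2.2em,itemsep=0.3em]
\item \emph{The rank estimate.} Theorem~\ref{thm:rank} shows that a basis has
at most $\nu$ elements.
\item \emph{The full-rank structure.} Theorem~\ref{thm:stars} produces the
forest of stars when every basis has $\nu$ elements.
\item \emph{The curvature estimate.} Theorem~\ref{thm:threshold} shows that
full rank requires $k\geq2\nu-2$, and describes the case of equality.
\item \emph{The critical estimate.} Theorem~\ref{thm:critical} handles that
case.
\end{enumerate}

\noindent\textbf{Organization of the paper.}
Section~2 collects three general lemmas. Section~3 regularizes a local family
and proves the rank estimate. Sections~4, 5, and~6 establish B, C, and~D.
Section~7 deduces Proposition~\ref{prop:local}, Theorem~\ref{thm:main}, and
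Corollary~\ref{cor:FK}.

\section{Preliminaries}

We use three small parameters, chosen in the order $\theta,\delta,\eta$. The
parameter $\theta\in(0,1/(2k)]$ will depend on $\eps$ only in part~(c) of
Proposition~\ref{prop:local}. Then $\delta$ is small in terms of $d$ and
$\theta$, and $\eta\leq\delta$ is small in terms of $d$ and $\delta$. Constants
in an unadorned $O(\cdot)$ depend only on $d$.

Let $\cF$ be a nonempty $\eta$-local family. For $x\in\cF$, put
$L_x:=\Span\{x_i-x_j:i,j\in[k]\}$. Fix one member of $\cF$, let $L$ be its
space, and set
\[
 N:=L^\perp,\qquad \dim N=\nu.
\]
We write $\Pi_V$ for orthogonal projection onto $V$. Since all cliques are
congruent, $\|\Pi_{L_x}-\Pi_L\|=O(\eta)$ for $x\in\cF$.

\subsection{Two cliques}

\begin{lemma}[Displacements]\label{lem:two}
Let $x,y\in\cF$. Put $v_i:=y_i-x_i$ and $\alpha_{ij}:=1-|y_i-x_j|^2$. Then, for
$i\neq j$,
\begin{gather}
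 2v_i\cdot(x_j-x_i)=|v_i|^2+\alpha_{ij},\label{eq:alpha}\\
 0\leq\alpha_{ij}\leq-2v_i\cdot v_j,\label{eq:monotone}\\
 |\Pi_Lv_i|=O(\eta)|v_i|.\label{eq:normal}
\end{gather}
\end{lemma}

\begin{proof}
Expanding $|v_i-(x_j-x_i)|^2$ gives \eqref{eq:alpha}. The equation
$|y_i-y_j|=|x_i-x_j|$ reads
\[
 2v_i\cdot(x_j-x_i)+2v_j\cdot(x_i-x_j)=|v_i-v_j|^2.
\]
Hence $\alpha_{ij}+\alpha_{ji}=-2v_i\cdot v_j$. Both summands are nonnegative
because $P$ has diameter $1$, and \eqref{eq:monotone} follows. These two
relations give $|v_i\cdot(x_j-x_i)|\leq2\eta|v_i|$ for every $j$, which implies
\eqref{eq:normal}.
\end{proof}

\subsection{Interior cliques}

Fix a finite set $\Omega$ of unit vectors such that the open convex cones
\[
 K(u):=\bigl\{v\neq0:\bigl|v/|v|-u\bigr|<\eta\bigr\},\qquad u\in\Omega,
\]
cover $\R^d\setminus\{0\}$. Let $D\subset[k]$ be nonempty, and let $\cY$ be a
set of cliques any two of which differ exactly in the positions of $D$. Each
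$u=(u_i)_{i\in D}\in\Omega^D$ defines a strict partial order on $\cY$:
\[
 x\prec_u y\quad\Longleftrightarrow\quad y_i-x_i\in K(u_i)\text{ for all }i\in D.
\]
Call $x$ \emph{interior} in $\cY$, with direction $u$, if $\cY$ contains a chain
\[
 x^{--}\prec_u x^-\prec_u x\prec_u x^+\prec_u x^{++}
\]
such that, for every $i\in D$,
\begin{equation}\label{eq:reach}
 |x_i^\pm-x_i|\leq\eta\rho_i,\qquad
 \rho_i:=\max\bigl\{|x_i^{--}-x_i|,\,|x_i^{++}-x_i|\bigr\}.
\end{equation}
We call $\rho_i$ the \emph{reach} of the chain at $i$.

\begin{lemma}\label{lem:interior}
All but $O_{d,\eta}(1)$ members of $\cY$ are interior.
\end{lemma}

\begin{proof}
Fix an integer $m>8k/\eta+4$. We first show that every $\prec_u$-chain with $m$
elements contains an interior one. For $i\in D$, let $\ell_i$ be the distance
between the $i$th vertices of its two ends. Since $v\cdot u_i\geq|v|/2$ on
$K(u_i)$, the consecutive gaps in position $i$ have total length at most
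$2\ell_i$. Thus at most $4/\eta$ of them exceed $\eta\ell_i/2$. Some element,
other than the first two and the last two, is adjacent to no such gap in any
position. Its two neighbors and the two ends satisfy \eqref{eq:reach}, because
$\rho_i\geq\ell_i/2$.

For each non-interior $x$ and each $u\in\Omega^D$, record the length of the
longest $\prec_u$-chain of non-interior elements ending at $x$. These lengths
are less than $m$. Two distinct elements are comparable for some $u$, so their
records differ. Hence there are at most $m^{|\Omega|^k}$ non-interior elements.
\end{proof}

\subsection{An entropy inequality}

For a random vector $X$, write
$\Var(X\mid Y):=\E|X-\E(X\mid Y)|^2$. Suppose that $X$ takes finitely many
values, let $G$ be an independent standard Gaussian vector, and put
$Y_t:=\sqrt t\,X+G$. By \cite[Theorem~2]{GSV}, the mutual information
$I(X;Y_t)$ has derivative $\frac12\Var(X\mid Y_t)$. It vanishes at $t=0$ and
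tends to the Shannon entropy $H(X)$ as $t\to\infty$. Thus
\begin{equation}\label{eq:mmse}
 H(X)=\frac12\int_0^\infty\Var(X\mid Y_t)\,dt.
\end{equation}
In the next lemma and in Section~6, the indices $a\in\{1,2,3\}$ are read
cyclically.

\begin{lemma}[Cyclic projections]\label{lem:entropy}
Let $k\geq3$, $\gamma>0$, and let $\cA\subset(\R^d)^k$ be finite and nonempty.
Suppose that
\begin{equation}\label{eq:cyclic}
 |x-y|^2\leq(1+\gamma)|x_{a+1}-y_{a+1}|^2
\end{equation}
whenever $x,y\in\cA$, $a\in\{1,2,3\}$, and $x_a=y_a$. If $x_a$ takes $n_a$
values on $\cA$, then
\[
 |\cA|^{2-\gamma}\leq n_1n_2n_3.
\]
\end{lemma}

\begin{proof}
Let $X$ be uniform on $\cA$. A variance is half the mean squared distance
between two independent copies. Applying this conditionally on $(Y_t,X_a)$
gives
\[
 \Var(X\mid Y_t,X_a)\leq(1+\gamma)\Var(X_{a+1}\mid Y_t,X_a)
 \leq(1+\gamma)\Var(X_{a+1}\mid Y_t).
\]
Sum over $a$ and integrate in $t$. Formula \eqref{eq:mmse}, used for $X$ and
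for its conditional laws given $X_a$, yields
\[
 \sum_{a=1}^3H(X\mid X_a)\leq(1+\gamma)H(X).
\]
Since $H(X\mid X_a)\geq H(X)-\log n_a$ and $H(X)=\log|\cA|$, the lemma follows.
\end{proof}

\section{The rank estimate}

\subsection{Regularization}

A \emph{moving set} of a family $\cG$ is a set $\{i:x_i\neq y_i\}$ with
$x,y\in\cG$ distinct. Let $\cD=\cD(\cG)$ consist of the inclusion-minimal
moving sets. For $D\in\cD$, the \emph{$D$-fiber} of $x$ is the set of members
of $\cG$ that agree with $x$ outside $D$. By minimality, two members of one
$D$-fiber differ exactly in the positions of $D$.

\begin{lemma}\label{lem:regular}
There are families $\cG_0\subset\cG\subset\cF$ with
$|\cG_0|\gtrsim_{d,\eta}|\cF|$ and the following properties, where
$\cD=\cD(\cG)$ and $A:=\bigcup_{D\in\cD}D$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $D\in\cD$, every $x\in\cG_0$ is interior in its $D$-fiber, with
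a direction $(u_{i,D})_{i\in D}$ independent of $x$.
\item The witnessing chains can be chosen so that, for each $i\in A$, one set
$T_i\in\cD$ containing $i$ has the largest reach at $i$ for every $x\in\cG_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\cG=\cF$. Suppose that at least half of the members of $\cG$ are
interior in their $D$-fibers for all $D\in\cD$. Choose witnessing chains, and
pigeonhole the directions and the sets of largest reach. This gives $\cG_0$.

Otherwise, for some $D\in\cD$, at least $2^{-k-1}|\cG|$ members are not interior
in their $D$-fibers. By Lemma~\ref{lem:interior}, there are
$\gtrsim_{d,\eta}|\cG|$ different $D$-fibers. Keep one member of each. This
removes $D$ from the list of moving sets and adds no new one, so it can happen
at most $2^k$ times.
\end{proof}

We fix these data until the end of Section~6. For $x\in\cG_0$ and $D\in\cD$,
let $x^{D,\pm}$ be the two neighbors of $x$ in its witnessing chain.

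\subsection{Orthogonality relations}

\begin{proposition}\label{prop:relations}
There are unit vectors $e_{i,D}\in N$, for $i\in D\in\cD$, with
$|e_{i,D}-u_{i,D}|\leq\delta$ and
\begin{align}
 e_{i,D}\cdot e_{j,D}&\leq0&&\text{if }i\neq j,\label{eq:O1}\\
 e_{i,D'}\cdot e_{j,D}&=0&&\text{if }i\notin D\text{ and }j\notin D',
 \label{eq:O2}\\
 e_{i,T_i}\cdot e_{j,D}&=0&&\text{if }j\notin T_i.\label{eq:O3}
\end{align}
Moreover, let $x\in\cG_0$, $j\in D\in\cD$, and $i\notin D$. If $w$ is a
nonnegative combination of vectors $y_i-x_i$ with $y\in\cF$ and $y_j=x_j$, then
\begin{equation}\label{eq:cone}
 |w\cdot e_{j,D}|\leq2\delta|w|.
\end{equation}
\end{proposition}

\begin{proof}
In the setting of \eqref{eq:cone}, apply \eqref{eq:monotone} to the cliques
$x^{D,\pm}$ and $y$. This gives $(y_i-x_i)\cdot(x_j^{D,\pm}-x_j)\geq0$, and the
same inequality holds with $w$ in place of $y_i-x_i$. Using both signs, we
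obtain
\begin{equation}\label{eq:cone-u}
 |w\cdot u_{j,D}|\leq\eta|w|.
\end{equation}

We now check that the vectors $u_{i,D}$ satisfy all the required relations up
to $O(\eta)$. Fix $x\in\cG_0$. Lemma~\ref{lem:two}, applied to $x$ and
$x^{D,+}$, gives this for \eqref{eq:O1} and for membership in $N$. For
\eqref{eq:O2}, take $y=x^{D',+}$ in \eqref{eq:cone-u}.

For \eqref{eq:O3}, let $y$ be an end of the $T_i$-chain that attains its reach
$\rho$ at $i$. Then $y_j=x_j$. By \eqref{eq:reach} and the choice of $T_i$, we
have $|x_i^{D,\pm}-x_i|\leq\eta\rho$; this is trivial if $i\notin D$. Hence
there is one sign $\sigma$ such that both vectors $y_i-x_i^{D,\pm}$ equal
$\rho(\sigma u_{i,T_i}+O(\eta))$. By \eqref{eq:monotone},
\[
 (y_i-x_i^{D,\pm})\cdot(x_j^{D,\pm}-x_j)\geq0,
\]
and so $u_{i,T_i}\cdot u_{j,D}=O(\eta)$.

Finally, rotate $N$ to a coordinate subspace. There are finitely many
possibilities for $\cD$ and $(T_i)$. For each of them, the systems of unit
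vectors form a compact space, on which the largest violation of the relations
is a continuous function. If $\eta$ is small in terms of $d$ and $\delta$, a
system with violation $O(\eta)$ is therefore within $\delta$ of an exact one.
This defines the $e_{i,D}$, and \eqref{eq:cone} follows from
\eqref{eq:cone-u}.
\end{proof}

\subsection{Bases}

A \emph{basis} is an inclusion-minimal set $B\subset[k]$ that meets every
member of $\cD$. Then $B\subset A$, and the entries in $B$ determine a member
of $\cG$, so
\begin{equation}\label{eq:basis-count}
 |\cG|\leq n^{|B|}.
\end{equation}
By minimality, for each $l\in B$ there is $D_l\in\cD$ with $D_l\cap B=\{l\}$.
For any such choice, we call $(e_{l,D_l})_{l\in B}$ a \emph{frame} of $B$.

\begin{theorem}\label{thm:rank}
Every frame is orthonormal. In particular, every basis has at most $\nu$
elements.
\end{theorem}

\begin{proof}
This is immediate from \eqref{eq:O2} and $\dim N=\nu$.
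\end{proof}

We say that $\cG$ has \emph{full rank} if every basis has exactly $\nu$
elements.

\section{The full-rank structure}

This section uses only \eqref{eq:O1}--\eqref{eq:O3} and the fact that no member
of $\cD$ contains another.

\begin{theorem}\label{thm:stars}
Suppose that $\cG$ has full rank. There are a set $Q\subset A$ with $|Q|=\nu$
and an orthonormal basis $(e_q)_{q\in Q}$ of $N$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $q\in Q$, either $T_q=\{q\}$, or $T_q=\{q,q^*\}$ with $q^*\notin Q$.
In both cases, $e_{j,T_q}=\pm e_q$ for $j\in T_q$.
\item If $q\in Q$ and $q\in D\in\cD$, then $e_{q,D}=\pm e_q$.
\item If $q\neq r$ and $q^*=r^*$, then $\{q,r\}\in\cD$.
\end{enumerate}
\end{theorem}

When $q^*$ exists, we call it the \emph{center} of $q$.

\begin{proof}
Every frame is now an orthonormal basis of $N$. Put $\cT:=\{T_i:i\in A\}$.

\smallskip
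\noindent\emph{Step 1: the members of $\cT$.}
Let $T=T_i$ and $p\in T$. The set $([k]\setminus T)\cup\{p\}$ meets every
member of $\cD$, so it contains a basis $B$, and $B\cap T=\{p\}$. Take a frame
with $D_p=T$. By \eqref{eq:O3}, $e_{i,T}$ is orthogonal to all its vectors
except possibly $e_{p,T}$. Hence $e_{i,T}=\pm e_{p,T}$.

Thus all vectors $e_{p,T}$ equal $\pm e_T$ for a single unit vector $e_T$, and
\eqref{eq:O1} forces $|T|\leq2$. Relation \eqref{eq:O3} becomes
\begin{equation}\label{eq:top}
 e_T\cdot e_{j,D}=0\qquad(T\in\cT,\ j\in D\setminus T).
\end{equation}
In particular, the vectors $e_T$, $T\in\cT$, are orthonormal.

\smallskip
\noindent\emph{Step 2: components.}
Regard the two-element members of $\cT$ as the edges of a graph on $A$. A
singleton in $\cD$ meets no other member of $\cD$. Hence the singletons in
$\cD$ are exactly the one-vertex components, and they belong to $\cT$. For a
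component $S$, put
\[
 E_S:=\Span\{e_T:T\in\cT,\ T\subset S\}.
\]
By \eqref{eq:top}, every frame of every basis $B$ satisfies
\begin{equation}\label{eq:contained}
 E_S\subset\Span\{e_{l,D_l}:l\in B\cap S\}.
\end{equation}

Let $|S|\geq2$. By connectedness, $|B\cap S|\geq\dim E_S\geq|S|-1$. For
$p\in S$ we have $\{p\}\notin\cD$, so some basis omits $p$. Therefore
$\dim E_S=|S|-1$, and $S$ is a tree. No basis omits two vertices of $S$, so
every pair of vertices of $S$ contains a member of $\cD$. That member is not a
singleton, and we conclude that
\begin{equation}\label{eq:pairs}
 \{p,p'\}\in\cD\qquad\text{for all distinct }p,p'\in S.
\end{equation}
Call $D\in\cD$ \emph{crossing} if it is not contained in a component. By
\eqref{eq:pairs}, a crossing set has at most one vertex in each component.

\smallskip
\noindent\emph{Step 3: the spaces $E_S$ span $N$.}
Let $W$ be the orthogonal complement of $\bigoplus_SE_S$ in $N$, and put
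$w_{j,D}:=\Pi_We_{j,D}$. By \eqref{eq:top}, $e_{j,D}\in E_S\oplus W$ for
$j\in S$. Thus
\begin{equation}\label{eq:W-product}
 e_{i,D'}\cdot e_{j,D}=w_{i,D'}\cdot w_{j,D}
 \qquad\text{if $i,j$ lie in different components.}
\end{equation}
Say that a basis $B$ \emph{fills} $S$ if $|S|\geq2$ and $S\subset B$. By
counting dimensions, the span in \eqref{eq:contained} is $E_S$ when $B$ does
not fill $S$. When $B$ fills $S$, it is $E_S\oplus W_S$ for a line
$W_S\subset W$ depending on the frame. Since the frame spans $N$, these lines
span $W$. Also, if $B$ fills $S$ and $l\in S$, then $D_l$ is crossing: it is
not a singleton, and it meets $S$ only in $l$.

Suppose that $W\neq\{0\}$. For each component $S$ filled by some basis, fix
such a basis, a frame, and a vertex $p_S\in S$ whose frame vector is not in
$E_S$. Let $\Phi$ be the nonempty set of these vertices. We claim that
\begin{equation}\label{eq:nonzero}
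 w_{p,D}\neq0\qquad\text{for }p\in\Phi\text{ and every crossing }D\ni p.
\end{equation}
Indeed, let $p=p_S$ and use the frame fixed for $S$. By \eqref{eq:O2},
$e_{p,D}$ is orthogonal to $e_{l,D_l}$ for all $l\in S\setminus\{p\}$. If
$e_{p,D}\in E_S$, then \eqref{eq:contained} gives $e_{p,D}=\pm e_{p,D_p}$,
contrary to the choice of $p_S$.

Some crossing set meets $\Phi$. Choose one, $D$, for which $|D\cap\Phi|$ is
positive and as small as possible. Take $p\in D\cap\Phi$ and another vertex
$p'$ in its component, so that $p'\notin\Phi$. Put
\[
 I:=\bigl((D\cap\Phi)\setminus\{p\}\bigr)\cup\{p'\}.
\]
The vertices of $I$ lie in different components, each of size at least two. A
member of $\cD$ contained in $I$ would therefore be crossing. It would meet
$\Phi$, and in fewer vertices than $D$ does. So there is no such member, and
some basis $B$ is disjoint from $I$. Since $B$ omits $p'$, it contains $p$.

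Take a frame of $B$. Let $S$ be any component filled by $B$, and let $l=p_S$.
Then $S$ is not the component of $p$. We have $l\notin D$ because $l\notin I$,
and $p\notin D_l$ because $p\in B$. By \eqref{eq:O2} and \eqref{eq:W-product},
\[
 w_{p,D}\cdot w_{l,D_l}=0.
\]
By \eqref{eq:nonzero}, $w_{l,D_l}$ spans $W_S$. Hence $w_{p,D}$ is orthogonal
to all of $W$, which contradicts \eqref{eq:nonzero}. This proves $W=\{0\}$.
Consequently $|\cT|=\nu$, and
\begin{equation}\label{eq:incident}
 e_{j,D}\in\Span\{e_T:j\in T\in\cT\}.
\end{equation}

\smallskip
\noindent\emph{Step 4: each tree is a star.}
Suppose that both classes in the bipartition of a tree $S$ have at least two
vertices. For each $p\in S$, choose $p'\neq p$ in the same class, and consider
the vector $e_{p,\{p,p'\}}$, which exists by \eqref{eq:pairs}. Two of these
vectors are orthogonal by \eqref{eq:incident} if they come from the same class,
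and by \eqref{eq:O2} otherwise. This gives $|S|$ orthonormal vectors in $E_S$,
which is impossible.

Remove from $A$ the center of each star, choosing either endpoint if the star
is a single edge, and keep the one-vertex components. Let $Q$ be the remaining
set. Each $q\in Q$ lies in exactly one member of $\cT$, necessarily $T_q$, and
$q\mapsto T_q$ is a bijection from $Q$ onto $\cT$. Put $e_q:=e_{T_q}$. Then (i)
holds by Step~1, (ii) by \eqref{eq:incident}, and (iii) by \eqref{eq:pairs}.
\end{proof}

\section{The curvature estimate}

Throughout this section and the next, $\cG$ has full rank.

\subsection{Bends}

Call $M\subset Q$ \emph{admissible} if $|M|=1$ or every element of $M$ has a
center. Let $M$ be admissible, $q\in M$, and $x\in\cG_0$. For
$r\in Q\setminus\{q\}$, the set $T_r$ avoids $q$ and contains an index outside
$M$, namely $r$ or $r^*$. Hence \eqref{eq:cone} gives
\begin{equation}\label{eq:flat}
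 |w\cdot e_r|\leq2\delta|w|\qquad(r\in Q\setminus\{q\})
\end{equation}
for every nonnegative combination $w$ of displacements $v_q=y_q-x_q$, where
$y\in\cF$ agrees with $x$ outside $M$. Together with \eqref{eq:normal}, this
shows that each such displacement satisfies
\begin{equation}\label{eq:aligned}
 v_q=(v_q\cdot e_q)e_q+O(\delta|v_q|).
\end{equation}

A \emph{$q$-bend at $x$ supported on $M$} is a pair $y^+,y^-\in\cF$, both
agreeing with $x$ outside $M$, such that
\begin{equation}\label{eq:bend}
 v_q^+\cdot e_q>0>v_q^-\cdot e_q,\qquad t_q\geq\theta t_r\quad(r\in M).
\end{equation}
Here $v_j^\pm:=y_j^\pm-x_j$ and $t_j:=|v_j^+|+|v_j^-|$.

\begin{lemma}[Incompatible bends]\label{lem:bends}
Let $x\in\cG_0$, let $M,M'$ be admissible, and let $q\in M\setminus M'$ and
$q'\in M'\setminus M$. There cannot be both a $q$-bend at $x$ supported on $M$
and a $q'$-bend at $x$ supported on $M'$.
\end{lemma}

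\begin{proof}
Suppose that both exist. For the first bend, put
\[
 w:=\frac{v_q^+}{|v_q^+|}+\frac{v_q^-}{|v_q^-|}.
\]
We show that $w$ points almost from $x_q$ to the centroid $c$ of $x$.

For $j\in M\setminus\{q\}$, \eqref{eq:aligned} and \eqref{eq:bend} give
\[
 |v_q^\pm\cdot v_j^\pm|=O(\delta)|v_q^\pm||v_j^\pm|
 =O(\delta/\theta)|v_q^\pm|t_q,
\]
while $v_j^\pm=0$ for $j\notin M$. By \eqref{eq:alpha} and
\eqref{eq:monotone},
\[
 2w\cdot(x_j-x_q)=t_q\bigl(1+O(\delta/\theta)\bigr)\qquad(j\neq q).
\]
Since $2(c-x_q)\cdot(x_j-x_q)=1$ for every $j\neq q$, it follows that
\begin{equation}\label{eq:tangential}
 \Pi_{L_x}w=t_q\bigl(c-x_q+O(\delta/\theta)\bigr).
\end{equation}
In particular, $w\neq0$.

The vector $w$ is orthogonal to $v_q^+/|v_q^+|-v_q^-/|v_q^-|$, which equals
$2e_q+O(\delta)$. Hence $|w\cdot e_q|=O(\delta)|w|$. Combining this with
\eqref{eq:flat} gives $|\Pi_Nw|=O(\delta)|w|$, and so
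$w=\Pi_{L_x}w+O(\delta|w|)$. By \eqref{eq:tangential},
\[
 \frac w{|w|}=\frac{c-x_q}{|c-x_q|}+O(\delta/\theta).
\]

Define $w'$ in the same way from the second bend. Because $x$ is a regular
simplex,
\[
 \frac{w\cdot w'}{|w||w'|}=-\frac1{k-1}+O(\delta/\theta)<0.
\]
On the other hand, let $y$ belong to the first bend and $z$ to the second. Then
$y_{q'}=x_{q'}$ and $z_q=x_q$, so \eqref{eq:monotone} for $y$ and $z$ gives
\[
 (y_q-x_q)\cdot(z_{q'}-x_{q'})\geq0.
\]
These four inequalities imply $w\cdot w'\geq0$, a contradiction.
\end{proof}

\subsection{The threshold for full rank}

Call a set \emph{elementary} if it is $T_q=\{q\}$ for some $q\in Q$, or a pair
$\{q,r\}\subset Q$ with $q^*=r^*$. An elementary set $D$ is admissible and
belongs to $\cD$. At every $x\in\cG_0$, it supports a $q$-bend for some
$q\in D$. To see this, take the pair $x^{D,\pm}$ and choose $q$ to maximize
$t_q$. By Theorem~\ref{thm:stars}(ii), the sign condition in \eqref{eq:bend}
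holds after possibly interchanging the two cliques.

\begin{theorem}\label{thm:threshold}
Suppose that $\cG$ has full rank and $k\leq2\nu-2$. Then $k=2\nu-2$ and
$\nu\geq3$. Moreover, every element of $Q$ has a center, three of them share a
center, the centers are otherwise distinct, and every index outside $Q$ is a
center.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bends}, no two elementary sets are disjoint. Let $s$ elements
of $Q$ have no center. Let there be $b$ centers, belonging to
$\ell_1,\ldots,\ell_b$ elements of $Q$, respectively. Since $k\geq\nu+b$,
\begin{equation}\label{eq:excess}
 2\leq2\nu-k\leq\nu-b=s+\sum_{i=1}^b(\ell_i-1).
\end{equation}
Each element without a center gives an elementary set, and so does each center
with $\ell_i\geq2$. These sets are disjoint, so there is at most one of them.
Also $\ell_i\leq3$, since four elements with the same center give two disjoint
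pairs. The right side of \eqref{eq:excess} is therefore at most $2$. Equality
holds only if $s=0$, one $\ell_i$ is $3$, and the others are $1$. All
inequalities in \eqref{eq:excess} are then equalities, which proves the
theorem.
\end{proof}

\section{The critical estimate}

\begin{theorem}\label{thm:critical}
If $\cG$ has full rank and $k=2\nu-2$, then
\[
 |\cG_0|\lesssim_d n^{\nu-1+4k^2\theta^2}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:threshold}, we may label the positions so that
$1,2,3\in Q$ share the center $p$. Let $J:=[k]\setminus Q$ be the set of
centers, so that $|J|=\nu-2$. Every subset of $Q$ is admissible.

We first pass to a subfamily on which Lemma~\ref{lem:entropy} applies. At a
given $x\in\cG_0$, each of the pairs $\{1,2\}$, $\{2,3\}$, $\{3,1\}$ supports a
bend at one of its elements. These three elements are distinct. Indeed, suppose
that $\{1,2\}$ and $\{1,3\}$ both support $1$-bends. A $2$-bend on $\{2,3\}$ is
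incompatible with the one on $\{1,3\}$, and a $3$-bend is incompatible with the
one on $\{1,2\}$. After discarding at most half of $\cG_0$ and relabeling, we
may therefore assume that $\{a,a+1\}$ supports an $a$-bend at every
$x\in\cG_0$, for $a=1,2,3$.

For $a\in\{1,2,3\}$ and $q\in Q\setminus\{a,a+1\}$, define a strict partial
order on $\cG_0$ by declaring $x<y$ when
\[
 x_j=y_j\quad(j\in J\cup\{a\}),\qquad (y_q-x_q)\cdot e_q>\theta|y-x|.
\]
Here $|y-x|$ is the norm in $(\R^d)^k$. If $y^-<x<y^+$, then $y^\pm$ is a
$q$-bend at $x$ supported on $Q\setminus\{a\}$. By Lemma~\ref{lem:bends}, this
is incompatible with the $a$-bend on $\{a,a+1\}$. Thus every element is minimal
or maximal. Pigeonholing this alternative for each $(a,q)$, we find
$\cG_1\subset\cG_0$ with $|\cG_1|\gtrsim_d|\cG_0|$ that is an antichain in all
these orders.

Let $x,y\in\cG_1$ agree on $J\cup\{a\}$. For $q\in Q\setminus\{a,a+1\}$,
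\eqref{eq:aligned} gives
\[
 |y_q-x_q|\leq2|(y_q-x_q)\cdot e_q|\leq2\theta|y-x|.
\]
Hence $|y_{a+1}-x_{a+1}|^2\geq(1-4k\theta^2)|y-x|^2$. Since
$4k\theta^2\leq1/2$, this implies \eqref{eq:cyclic} with $\gamma=8k\theta^2$.

Now fix the entries in $J\setminus\{p\}$, for which there are at most
$n^{\nu-3}$ choices. For $z\in P$, let $\cA_z$ consist of the members of
$\cG_1$ with these entries and with $x_p=z$. Put
\[
 R_z:=\prod_{a=1}^3\{x_a:x\in\cA_z\}\subset P^3.
\]
Lemma~\ref{lem:entropy} and the bound $|\cA_z|\leq n^k$ give
\begin{equation}\label{eq:box}
 |\cA_z|^2\leq n^{k\gamma}|R_z|.
\end{equation}

We claim that the sets $R_z$ are pairwise disjoint. Suppose that $R_z$ meets
$R_{z'}$, and put $w:=z'-z$. For each $a\in\{1,2,3\}$, there are $x\in\cA_z$
and $y\in\cA_{z'}$ with $x_a=y_a$. Applying \eqref{eq:cone} with $i=p$, $j=a$,
and $D=\{a,a+1\}$ gives $|w\cdot e_a|\leq2\delta|w|$. For
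$r\in Q\setminus\{1,2,3\}$, the same two cliques agree at $r^*$, so
\eqref{eq:cone} with $j=r^*$ and $D=T_r$ gives $|w\cdot e_r|\leq2\delta|w|$.
Together with \eqref{eq:normal}, these bounds yield $|w|=O(\delta)|w|$. Hence
$z=z'$, as claimed.

By \eqref{eq:box} and the Cauchy--Schwarz inequality,
\[
 \sum_{z\in P}|\cA_z|
 \leq n^{k\gamma/2}\,n^{1/2}\Bigl(\sum_{z\in P}|R_z|\Bigr)^{1/2}
 \leq n^{2+4k^2\theta^2}.
\]
Multiplying by $n^{\nu-3}$ proves the theorem.
\end{proof}

\section{Proof of Proposition~\ref{prop:local} and completion}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Take $\theta=1/(2k)$ in parts (a) and (b). In part (c), decrease $\theta$ if
necessary so that $4k^2\theta^2\leq\eps$. We may assume that $\cF$ is nonempty.
By Lemma~\ref{lem:regular},
\[
 |\cF|\lesssim_{d,\eta}|\cG_0|\leq|\cG|.
\]
Part (a) follows from \eqref{eq:basis-count} and Theorem~\ref{thm:rank}.

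If $\cG$ does not have full rank, then some basis has at most $\nu-1$ elements,
and $|\cG|\leq n^{\nu-1}$. Under either hypothesis of (b),
Theorem~\ref{thm:threshold} shows that this is the only possibility. In (c),
the full-rank case is covered by Theorem~\ref{thm:critical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound $\Delta_{d,k}(n)\leq n^k$ is trivial. Since $\nu=d-k+1$,
\[
 k<2d/3\iff k\leq2\nu-3,\qquad k=2d/3\iff k=2\nu-2.
\]
The remaining upper bounds follow by summing Proposition~\ref{prop:local} over
the $O_{d,\eta}(1)$ local families. The lower bounds were given in
Remark~\ref{rem:sharpness}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FK}]
The first assertion follows from the trivial bound and
Proposition~\ref{prop:local}(a). If $d=2k-1$, then $\nu=k$. Either $k=\nu=2$,
or $k\geq3$ and hence $k\leq2\nu-3$. In both cases,
Proposition~\ref{prop:local}(b) gives $\Delta_{d,k}(n)\lesssim_d n^{k-1}$.
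\end{proof}

\end{document}
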